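# Rectangles in a diamond: a short proof of the tight lower bound for Edge-Disjoint Paths on planar DAGs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chitnis proved that Edge-Disjoint Paths with $k$ terminal pairs is W[1]-hard on planar acyclic digraphs of in- and out-degree at most 2, and has no $f(k)n^{o(k)}$ algorithm under ETH. We give a short proof by a direct reduction from Clique. The digraph is one square grid in which some vertices are split. The proof needs no Grid Tiling problem, no connector gadgets and no degree reduction.

## 1. Introduction

In Edge-Disjoint Paths (EDP) we are given a digraph $D$ and $\kappa$ terminal pairs $(s_i,t_i)$. We must decide whether there are pairwise edge-disjoint directed paths, one from each $s_i$ to its $t_i$. We reprove the following theorem in full.

**Theorem 1 (Chitnis [5]).** *EDP is W[1]-hard parameterized by $\kappa$, even on planar DAGs whose in-degrees and out-degrees are at most 2. Under the Exponential Time Hypothesis (ETH), it cannot be solved on these digraphs in time $f(\kappa)\,|V(D)|^{o(\kappa)}$ for any computable function $f$.*

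### Previous work

On DAGs, EDP can be solved in time $|V(D)|^{O(\kappa)}$, by Fortune, Hopcroft and Wyllie [9]. Without planarity, Slivkins [11] proved W[1]-hardness, and Amiri, Kreutzer, Marx and Rabinovich [1] excluded the exponent $o(\kappa/\log\kappa)$ under ETH.

The only earlier proof of Theorem 1 that I know is Chitnis's. Traced back to Clique, it has four stages:

$$\text{Clique}\to\text{Grid Tiling}\to\text{Grid Tiling with}\le\ \to\text{planar EDP}\to\text{bounded degree}.$$

The first two stages are cited from [10] and [7, Theorems 14.28 and 14.30]. The second replaces every cell by a gadget of cells that simulates equalities by inequalities. The third builds an array of grids joined by connector paths and matchings. The fourth replaces the stars at the terminals by binary trees.

Direct grid reductions from Clique are known for disjoint *shortest* paths [2, 3, 6]. There, the length requirement keeps each path in its row or column. EDP has no such requirement, so a path can drift from one row to another. This drift is the main difficulty, and [5] delegates it to the hardness of Grid Tiling with $\le$.

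### What is new

We remove the drift with one observation. If four monotone paths form a quadrilateral with one corner on each side of the diamond $|x|+|y|=m$, then that quadrilateral is an axis-parallel rectangle. Moreover, any two distinct rectangles of this kind cross. So each rectangle can select a vertex, and the crossings can test adjacency.

```
        /\
       o--o
      /|  |\
     o-*--*-o        o : corners, which force a rectangle
    /| |  | |\
    \| |  | |/       * : crossings, which test adjacency
     o-*--*-o
      \|  |/
       o--o
        \/
```

This gives the following unconditional reduction.

**Theorem 2.** *Given an $N$-vertex graph $H$ and an integer $1\le k\le N$, one can construct in polynomial time an EDP instance that has a solution if and only if $H$ has a $k$-clique. The instance has $4k$ terminal pairs. Its digraph is a planar DAG with $O(k^2N^2)$ vertices and with all in-degrees and out-degrees at most 2.*

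Two ingredients are borrowed from [5]: splitting a grid vertex to forbid a crossing, and confining paths to strips by the orientation of the grid. Assigning grid lines to the vertices of a graph is as in [2, 3, 6]. Forcing equality by a cycle of inequalities is a standard device, which also underlies the hardness of Grid Tiling with $\le$.

The new ingredient is the diamond arrangement. It uses a single cycle of four inequalities for each clique vertex, and the sides of that cycle carry the chosen vertex to all its adjacency tests.

The only external result we use is the hardness of Clique.

**Fact.** *Deciding whether an $N$-vertex graph has a $k$-clique is W[1]-hard parameterized by $k$ [8]. Under ETH, it cannot be done in time $f(k)N^{o(k)}$ for any computable $f$ [4].*

## 2. The construction

First pass to the usual $k$-partite form of Clique. Take $k$ copies $V_1,\dots,V_k$ of $V(H)$. Join two vertices if they lie in different copies and their originals are adjacent in $H$. The resulting graph $G$ has a $k$-clique if and only if $H$ does, and each $V_i$ is independent.

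Number the vertices of $G$ as $1,\dots,kN$, so that $V_1,\dots,V_k$ are consecutive intervals in this order. Put $m=kN+1$.

**The grid.** Let $\Gamma$ be the grid on $\{-m,\dots,m\}^2$, with all edges directed rightwards or upwards. Both coordinates are non-decreasing along every path of $\Gamma$. Each vertex $v$ of $G$ *owns* four grid lines:

$$x=-v,\qquad x=v,\qquad y=v-m,\qquad y=m-v.$$

Every grid line other than the two axes and the four boundary lines has exactly one owner. A grid point is *bad* if its row and its column are owned by two distinct non-adjacent vertices.

**The digraph.** Obtain $D$ from $\Gamma$ by splitting each bad point $p$ into an edge $p^-\to p^+$. The edges that entered $p$ now enter $p^-$, and the edges that left $p$ now leave $p^+$.

**The terminals.** The lines owned by the vertices of $V_i=\{\ell,\dots,r\}$ form four strips. For each strip, we ask for a path from its lower left corner to its upper right corner:

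| path | strip | source | sink |
|---|---|---|---|
| $L_i$ | left, vertical | $(-r,\,-m)$ | $(-\ell,\,m)$ |
| $R_i$ | right, vertical | $(\ell,\,-m)$ | $(r,\,m)$ |
| $B_i$ | bottom, horizontal | $(-m,\,\ell-m)$ | $(m,\,r-m)$ |
| $T_i$ | top, horizontal | $(-m,\,m-r)$ | $(m,\,m-\ell)$ |

The terminals lie on the boundary, so none of them is split. This completes the construction.

**Basic properties.** There are $4k$ pairs and at most $2(2m+1)^2$ vertices, and the construction takes polynomial time. All in-degrees and out-degrees are at most 2.

The two edges entering a grid point, from the left and from below, are consecutive around it. Hence each split can be drawn inside a small disc, and $D$ is planar. A directed cycle of $D$ would contract to a nontrivial closed walk in $\Gamma$, so $D$ is acyclic.

Contracting the edges $p^-\to p^+$ gives a bijection between the terminal-to-terminal paths of $D$ and those of $\Gamma$. A path uses $p^-\to p^+$ exactly when its image visits $p$. So the EDP instance has a solution if and only if the $4k$ pairs can be joined in $\Gamma$ by paths such that

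$$\text{no two paths share an edge or a bad point.}\tag{$*$}$$

From now on we work in $\Gamma$.

## 3. Correctness

### A clique gives paths

A $k$-clique of $G$ has one vertex $v_i$ in each $V_i$. In each of the four strips of $V_i$, walk along the boundary from the source to the line owned by $v_i$. Follow that line across the grid, and then walk along the opposite boundary to the sink.

Parallel strips are disjoint, so their paths are disjoint. A vertical strip and a horizontal strip meet only away from the boundary of $\Gamma$, where both paths are straight. These two paths therefore share exactly one point, and no edge. The row and the column of that point are owned by members of the clique, which are equal or adjacent. So the point is not bad, and $(*)$ holds.

### Paths give a clique

Suppose that paths $L_i,R_i,B_i,T_i$ $(1\le i\le k)$ join the terminal pairs and satisfy $(*)$. Since coordinates never decrease, each path stays in its strip.

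**Step 1: each horizontal path $P$ meets each vertical path $Q$.** The path $Q$ visits every row. Let $(q(y),y)$ be its leftmost point in row $y$. The function $q$ is non-decreasing.

Follow the integer $x-q(y)$ as $(x,y)$ moves along $P$. It starts negative, ends positive, and increases by at most 1 in each step. So it is zero at some point of $P$, and that point lies on $Q$.

**Step 2: the four paths of $V_i$ contain a rectangle.** By Step 1, each of $B_i,T_i$ meets each of $L_i,R_i$. Choose one meeting point for each of these four pairs.

The row and the column of such a point are both owned by vertices of $V_i$. The point is not bad and $V_i$ is independent, so the two owners coincide. The four points therefore have the following form, with $a,b,c,d\in V_i$:

$$
\begin{aligned}
(-d,\ m-d)&\in T_i\cap L_i, &\qquad (c,\ m-c)&\in T_i\cap R_i,\\
(-a,\ a-m)&\in B_i\cap L_i, & (b,\ b-m)&\in B_i\cap R_i.
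\end{aligned}
$$

Each horizontal path visits its point with $x<0$ before its point with $x>0$. Each vertical path visits its point with $y<0$ before its point with $y>0$. The other coordinate cannot decrease in between, so

$$
\underbrace{a-m\le b-m}_{\text{along }B_i},\qquad
\underbrace{b\le c}_{\text{along }R_i},\qquad
\underbrace{m-d\le m-c}_{\text{along }T_i},\qquad
\underbrace{-a\le -d}_{\text{along }L_i}.
$$

That is,

$$a\le b\le c\le d\le a.$$

Call the common value $v_i\in V_i$.

A path of $\Gamma$ through two points of one grid line contains the segment between them. Hence $R_i$ contains every grid point $(v_i,y)$ with $|y|\le m-v_i$. Likewise, $T_i$ contains every grid point $(x,m-v_i)$ with $|x|\le v_i$.

**Step 3: the rectangles cross.** Let $i<j$, so that $v_i<v_j$. Consider the point

$$(v_i,\ m-v_j).$$

It lies on $R_i$ because $0<m-v_j<m-v_i$. It lies on $T_j$ because $0<v_i<v_j$. By $(*)$, it is not bad. Its column is owned by $v_i$ and its row by $v_j\ne v_i$, so $v_i$ and $v_j$ are adjacent.

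Thus $\{v_1,\dots,v_k\}$ is a clique of $G$. This proves Theorem 2. ∎

### Proof of Theorem 1

Theorem 2 is a parameterized reduction from Clique with $\kappa=4k$, and its digraphs lie in the required class. By the Fact, this gives W[1]-hardness.

Since $k\le N$, we have $|V(D)|=O(N^4)$. An EDP algorithm with running time $f(\kappa)|V(D)|^{o(\kappa)}$ would therefore solve Clique in time $g(k)N^{o(k)}$ for a computable $g$. By the Fact, this contradicts ETH. ∎

## 4. An extension to subgraphs of the grid

This section is not needed for Theorem 1. It shows that the same instances can be drawn inside a directed grid.

**Corollary 3.** *Theorem 1 holds even for subgraphs of the square grid with all edges directed rightwards or upwards.*

*Proof.* Let $\sigma(x,y)$ be the number of bad points $(x,y')$ with $y'\le y$. Then $0\le\sigma(x,y)<2m$. For $p=(x,y)$, place $p$ (or $p^+$, if $p$ is bad) at

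$$(2mx+\sigma(x,y),\ y).$$

If $p$ is bad, place $p^-$ one unit to the left of $p^+$.

The edge of $D$ that comes from $(x,y-1)\to(x,y)$ now has both ends at abscissa $2mx+\sigma(x,y-1)$. So it is a unit upward edge. The edges of $D$ within each row form a path whose vertices are placed in strictly increasing order of abscissa. Subdivide these edges into unit rightward edges.

The result is a subgraph of the directed grid with $O(m^3)$ vertices. Subdividing edges does not change the answer to EDP, so the proof of Theorem 1 applies. ∎
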